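\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hess}{Hess}

\title{Connecting solutions of the Lorentz force equation do exist,\\ except on caustics}
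\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Minguzzi and S\'anchez asserts that, in a globally hyperbolic spacetime with an exact electromagnetic field, any two events $x_0\ll x_1$ are joined by a solution of the Lorentz force equation with any prescribed charge-to-mass ratio. We show by an explicit real-analytic example that this is false in every dimension $n\ge3$, and we replace it by sharp statements.

The maximizers of the action on a causal homotopy class with timelike curves are timelike, unless $x_1$ is the first conjugate point of $x_0$ along a lightlike geodesic. Conversely, every such geodesic is the unique maximizer for some potential. The events $x_1$ that no solution reaches therefore form a set of Hausdorff dimension at most $n-2$. This dimension is attained, for every non-zero ratio and a generic field, near each cusp of the light cone at a cut point.

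The corrected existence theorem is the degree zero case of a multiplicity theorem. The number of solutions of index $j$ is bounded below by the rank of the restriction map, in degree $j$, from the cohomology of the causal path space to that of the timelike one. Connecting lightlike geodesics are allowed, and the non-degeneracy assumed of them cannot be dropped in any degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n$, and let $F=\dd\omega$ be an exact electromagnetic field. The worldline of a particle with charge-to-mass ratio $b=q/m$, parametrized by proper time, satisfies the Lorentz force equation (LFE)
\begin{equation}\label{lfe}
D_s\frac{\dd x}{\dd s}=b\,\hat F\Big[\frac{\dd x}{\dd s}\Big],\qquad g(\cdot,\hat F[\cdot])=F .
\end{equation}
A \emph{solution} will always be a future-directed timelike one. The solutions from $x_0$ to $x_1$ are the timelike critical points of the action
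\[
I(\gamma)=\int_\gamma(\dd s+b\,\omega).
\]
We are concerned with the following question.

\begin{quote}
\textbf{Question (Q):} Given $b$ and $x_0\ll x_1$, is there a solution from $x_0$ to $x_1$?
\end{quote}

For $b=0$ the answer is yes, by the theorem of Avez and Seifert \cite{avez,seifert}. It is also yes when $|b|$ is below a threshold that depends on the pair (Caponio and Minguzzi \cite{CM}), and when no lightlike geodesic joins the two events (Minguzzi \cite{M}). The main theorem of Minguzzi and S\'anchez \cite{MS} states that it is always yes.\footnote{Statements and section numbers of \cite{MS} refer to its arXiv version. An erratum to the journal version appeared in volume 267; we have not been able to consult it.} More precisely, it states that $I$ has a timelike maximizer on every causal homotopy class that contains a timelike curve. Our first result shows that both statements fail.

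\begin{theorem}\label{t:counter}
Let $n\ge3$. On $\R^n$, with coordinates $(u,v,\bx)$, $\bx\in\R^{n-2}$, put
\[
g=2\,\dd u\,\dd v+\big(|\bx|^2+(\sin^2u-|\bx|^2)^3\big)\dd u^2-|\dd\bx|^2,\qquad
\omega=x^1\sin^5u\;\dd u .
\]
This spacetime is globally hyperbolic, and $x_0=(0,0,0)\ll x_1=(\pi,0,0)$. A solution from $x_0$ to $x_1$ exists if and only if $|b|\le 6/\sqrt5$.
\end{theorem}

The gap in \cite{MS} is in the last theorem of its Subsection 5.1. A lightlike maximizer is shown there to have no conjugate point \emph{before} $x_1$, and it is inferred that its class contains no timelike curve. The result invoked, from Subsection 2.2 of that paper, says nothing when $x_1$ is \emph{exactly} the first conjugate point. In that case the geodesic may be a limit of timelike curves of its own class, as one expects from Jacobi's envelope theorem in the Riemannian setting.

Three problems arise:
\begin{itemize}
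\item[(A)] Determine when the maximizers are timelike.
\item[(B)] Find solutions that are not maximizers, and count them.
\item[(C)] Decide how large, and how typical, the set of unreachable events is.
\end{itemize}
All data are smooth unless otherwise stated. Let $\cN$ be the space of causal curves from $x_0$ to $x_1$, and let $\cT\subset\cN$ consist of the timelike ones (see Subsection \ref{ss:frame}). The answer to (A) is as follows.

\begin{theorem}\label{t:max}
\begin{itemize}
\item[(1)] Let $\cC\subset\cN$ be a causal homotopy class that contains a timelike curve. Then $I$ attains its maximum on the closure $\overline\cC$. Each maximizer is either a solution belonging to $\cC$, or a lightlike geodesic along which $x_1$ is the first conjugate point of $x_0$.
\item[(2)] Conversely, let $\sigma\in\cN$ be any lightlike geodesic along which $x_1$ is the first conjugate point of $x_0$, and let $b\ne0$. There is a $C^1$ potential $\omega$ for which $\sigma$ is the unique maximizer of $I$ on $\cN$. If the conjugate point has multiplicity one, as it always does for $n=3$, then $\omega$ can be chosen smooth.
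\end{itemize}
\end{theorem}

Part (1) is, in substance, what the argument of \cite{MS} does yield. We give an independent proof. Part (2) shows that no geodesic can be removed from the exception.

For (B), each solution and each lightlike geodesic $\sigma\in\cN$ has an index $\ind\sigma$ and a nullity $\nul\sigma$. We call $\sigma$ \emph{$j$-degenerate} if
\[
\nul\sigma>0\qquad\text{and}\qquad \ind\sigma\le j\le\ind\sigma+\nul\sigma .
\]
Thus a lightlike geodesic is $0$-degenerate exactly when $x_1$ is its first conjugate point. For an open and closed subset $\cU\subset\cN$, put
\[
r_j(\cU)=\operatorname{rank}\big(\check H^j(\cU)\longrightarrow\check H^j(\cU\cap\cT)\big),
\]
where $\check H$ is \v Cech cohomology with coefficients in a field. These numbers depend neither on $F$ nor on $b$.

\begin{theorem}\label{t:morse}
Let $\cU\subset\cN$ be open and closed, let $b\in\R$, and suppose that $\cU$ contains only finitely many solutions.
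\begin{itemize}
\item[(1)] If no lightlike geodesic and no solution in $\cU$ is $j$-degenerate, then $\cU$ contains at least $r_j(\cU)$ solutions of index $j$.
\item[(2)] Suppose that $x_1$ is not conjugate to $x_0$ along any lightlike geodesic in $\cU$, and that some product of $k$ classes of positive degree in $\check H^*(\cU)$ is non-zero on $\cU\cap\cT$. Then $\cU$ contains at least $k+1$ solutions.
\end{itemize}
In particular, if $r_j(\cU)>0$ for one $j$ such that no lightlike geodesic in $\cU$ is $j$-degenerate, then $\cU$ contains a solution for every exact field and every $b$.
\end{theorem}

The number $r_0(\cU)$ counts the components of $\cU$ that contain a timelike curve. So $j=0$ gives the corrected existence theorem. The higher degrees give further solutions, and they apply also to pairs for which the maximizer is lightlike.

Morse theory for $b=0$ goes back to Uhlenbeck \cite{U}. For charged particles, Caponio, Masiello and Piccione \cite{CMP} treat a quadratic action whose critical points do not have a prescribed ratio (see \cite[Subsection 3.2]{MS}). Results with prescribed ratio, for solutions from a point to a line in a stationary spacetime, are given in \cite{CGM}. In recent work on electromagnetic optimal transport \cite{AM}, pairs with a lightlike optimal curve are excluded by hypothesis. We know of no earlier Morse inequalities for two fixed events and a prescribed $b\neq0$ in a general globally hyperbolic spacetime.

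Finally, for (C), the failure of (Q) needs neither a special field nor a large ratio. It occurs near every cusp of the light cone at a cut point (Definition \ref{d:cusp}).

\begin{theorem}\label{t:cusp}
Let $p$ be a cuspidal cut point of $x_0$ along the lightlike geodesic $\sigma:[0,1]\to M$. Let $J$ be a Jacobi field along $\sigma$, not tangent to it, which vanishes at both ends, and assume that
\[
\int_0^1F(J,\sigma')\,\dd\lambda\ne0 .
\]
Then, for every $b\neq0$, each neighborhood of $p$ contains an $(n-2)$-dimensional submanifold of $I^+(x_0)$ none of whose points is joined to $x_0$ by a solution.
\end{theorem}

\begin{corollary}\label{c:dim}
For each $x_0$ there is a set of Hausdorff dimension at most $n-2$, independent of $F$ and $b$, outside which (Q) has an affirmative answer for all $x_1\in I^+(x_0)$. The bound $n-2$ is optimal for every $n\ge3$ and every $b\ne0$.
\end{corollary}

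The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:counter} fixes the framework and proves Theorem \ref{t:counter} by an elementary computation. The same computation shows the sharpness of Theorem \ref{t:morse}.
\item Section \ref{s:chains} reduces $I$ to a function of the form $\ell+\sum\sqrt{h_i}$ in finitely many variables. It combines the broken geodesics of \cite{U} with the Kaluza--Klein lift of \cite{CM,M,MS}.
\item Sections \ref{s:max}, \ref{s:morse} and \ref{s:cusp} treat problems (A), (B) and (C), respectively.
\item Section \ref{s:concl} contains the conclusions.
\end{itemize}

\section{Connectedness through solutions to the LFE}\label{s:counter}

\subsection{The framework}\label{ss:frame}

The signature is $(+,-,\dots,-)$. Given $x_0<x_1$, choose a smooth Cauchy temporal function $t$ \cite{BS} with $t(x_0)=0$ and $t(x_1)=1$. The space $\cN$ consists of the continuous future-directed causal curves from $x_0$ to $x_1$, parametrized by $t$, with the topology of uniform convergence. It is compact, and its elements are uniformly Lipschitz. The subset $\cT$ consists of the piecewise smooth timelike curves. The \emph{causal homotopy classes} are the arc-components of $\cN$. There may be infinitely many of them \cite{MoS}, and we do not assume that they are open or closed.

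For a lightlike geodesic $\sigma\in\cN$, $\ind\sigma$ is the number of points conjugate to $x_0$ before $x_1$, counted with multiplicity, and $\nul\sigma$ is the multiplicity of $x_1$. For a solution $\sigma$, consider the second variation of $I$ on vector fields that vanish at the ends, modulo tangent fields. Then $\ind\sigma$ is the largest dimension of a subspace on which it is positive definite, and $\nul\sigma$ is the dimension of its kernel.

\subsection{A family of pp-waves}

We use the classical reduction of motion in a pp-wave to Newtonian mechanics \cite{E}. Let $w$ be a polynomial on $\R^{n-2}$ of degree $2d\ge4$ whose leading homogeneous part is negative off the origin. Assume that $\Hess w\le\kappa\,{\rm Id}$ for some $\kappa\in[0,6)$. On $\R^n$ put
\[
g=2\,\dd u\,\dd v+U\dd u^2-|\dd\bx|^2,\qquad
U=|\bx|^2+\sin^{2d}u\;w\Big(\frac{\bx}{\sin u}\Big),\qquad
\omega=x^1\sin^{2d-1}u\;\dd u,
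\]
with $\p_v$ future-directed. The function $U$ is a polynomial in $\bx$ and $\sin u$, and it is bounded above by a constant $C$. Every $g$-causal vector is causal for the Minkowski metric obtained on replacing $U$ by $C$. The Cauchy hyperplanes of that metric are therefore Cauchy for $g$, and $g$ is globally hyperbolic.

Let $x_0=(0,0,0)$ and $x_1=(\pi,0,0)$. In this section primes denote $u$-derivatives, and integrals are over $u\in[0,\pi]$. For $\bx\in H^1_0(0,\pi)$ put
\[
c=\int\sin^{2d}u,\qquad \by=\frac{\bx}{\sin u},\qquad \bar\by=\frac1c\int\by\sin^{2d}u,\qquad Q(\bx)=\int(|\bx'|^2-|\bx|^2).
\]
Expansion in a sine series gives
\begin{equation}\label{poinc}
\int|\by-\bar\by|^2\sin^{2d}u\ \le\ \min_{\ba\in\R^{n-2}}\int|\bx-\ba\sin u|^2\ \le\ \tfrac13Q(\bx).
\end{equation}
For $w(\ba)\ge0$, let $\gamma_\ba$ be the curve from $x_0$ with $\bx=\ba\sin u$ and $2v'=|\bx'|^2-U+c\,w(\ba)/\pi$. It ends at $x_1$, and $g(\gamma_\ba',\gamma_\ba')=c\,w(\ba)/\pi$.

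\begin{proposition}\label{p:pp}
\begin{itemize}
\item[(1)] The solutions from $x_0$ to $x_1$ are exactly the curves $\gamma_\ba$ with
\begin{equation}\label{ppcrit}
w(\ba)>0,\qquad \nabla w(\ba)+2b\sqrt{c\,w(\ba)/\pi}\;e_1=0 .
\end{equation}
\item[(2)] Every curve in $\cN$ satisfies $w(\bar\by)\ge0$, and every curve in $\cT$ satisfies $w(\bar\by)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) A timelike curve can be parametrized by $u$. The Lagrangian is then $\tau+bx^1\sin^{2d-1}u$, where $\tau=(2v'+U-|\bx'|^2)^{1/2}$. The Euler--Lagrange equations say that $\tau$ is constant and that
\begin{equation}\label{ppEL}
\bx''+\bx+\tfrac12\sin^{2d-1}u\,\big(\nabla w(\by)+2b\tau e_1\big)=0 .
\end{equation}
Multiply by $\bx-\bar\by\sin u=(\by-\bar\by)\sin u$ and integrate. We have $\int(\bx''+\bx)\sin u=0$, and $\by-\bar\by$ has zero mean for the weight $\sin^{2d}u$. Hence, by \eqref{poinc},
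\[
Q(\bx)=\tfrac12\int\langle\nabla w(\by)-\nabla w(\bar\by),\by-\bar\by\rangle\sin^{2d}u\ \le\ \tfrac\kappa6\,Q(\bx).
\]
So $Q(\bx)=0$, and $\by$ is a constant $\ba$. The condition $v(0)=v(\pi)$ now reads $\pi\tau^2=\int(U-|\bx'|^2)=c\,w(\ba)$, and \eqref{ppEL} becomes \eqref{ppcrit}. Conversely, \eqref{ppcrit} implies that $\gamma_\ba$ satisfies both equations.

(2) Along a causal curve $u$ is non-decreasing. Where $u$ is stationary, so is $\bx$, and $v$ increases. Thus $\bx$ is an $H^1_0$ function of $u$, and causality gives $\int(|\bx'|^2-U)\le2(v(x_1)-v(x_0))=0$. The inequality is strict for timelike curves. By Taylor's formula at $\bar\by$ and \eqref{poinc},
\[
\int(|\bx'|^2-U)=Q(\bx)-\int w(\by)\sin^{2d}u\ \ge\ (1-\tfrac\kappa6)Q(\bx)-c\,w(\bar\by)\ \ge\ -c\,w(\bar\by).\qedhere
\]
\end{proof}

\subsection{The counterexample, and two further examples}

\begin{proof}[Proof of Theorem \ref{t:counter}]
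Take $w(\by)=(1-|\by|^2)^3$, so that $d=3$ and $c=5\pi/16$. The radial eigenvalue of $\Hess w$ is $6(1-|\by|^2)(5|\by|^2-1)\le24/5$, and the others are $-6(1-|\by|^2)^2\le0$. So Proposition \ref{p:pp} applies. The curve $\gamma_0$ is timelike, whence $x_0\ll x_1$. Condition \eqref{ppcrit} becomes
\[
|\ba|<1,\qquad b\,e_1=\frac{12}{\sqrt5}\sqrt{1-|\ba|^2}\;\ba .
\]
It can be met if and only if $|b|\le6/\sqrt5$.
\end{proof}

In this example the curves $\gamma_\ba$ with $|\ba|=1$ are lightlike geodesics, and $x_1$ is their first conjugate point. They are causally homotopic to the timelike curves $\gamma_\ba$ with $|\ba|<1$. This is the case missed in \cite{MS}.

\begin{example}[The hypothesis on lightlike geodesics is needed in every degree]\label{e:shell}
Let $j\ge1$ and $n=j+3$. Take $w=\epsilon\rho^3$, where $\rho=(|\by|^2-1)(4-|\by|^2)$ and $\epsilon>0$ is so small that $\kappa<6$. The set $\Omega=\{w\ge0\}$ is a spherical shell. The maps $\ba\mapsto\gamma_\ba$, from the sphere $|\ba|^2=2$ to $\cT$, and $\gamma\mapsto\bar\by$, from $\cN$ to $\Omega$, compose to a homotopy equivalence $S^j\to\Omega$. Hence $r_j(\cN)\ge1$. But $|\nabla w|/\sqrt w$ is bounded in the interior of $\Omega$, so there is no solution at all when $|b|$ is large.
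\end{example}

\begin{example}[The ranks $r_j$ cannot be replaced by the Betti numbers of $\cT$]\label{e:eight}
Let $n=3$ and $w(y)=\epsilon y^2(1-y^2)$, with $\epsilon>0$ small. The lightlike geodesics in $\cN$ satisfy \eqref{ppEL} with $\tau=0$, so the only one is $\gamma_0$. Its Jacobi equation is $x''+(1+\epsilon\sin^2u)x=0$, so $x_1$ is not conjugate to $x_0$. By Proposition \ref{p:pp}(2), the timelike curves with $\bar y>0$ and those with $\bar y<0$ lie in different components of $\cT$.

On $(0,1)$ the derivative of $\sqrt w$ decreases strictly from $\sqrt\epsilon$ to $-\infty$, and $w$ is even. So for large $b$ equation \eqref{ppcrit} has exactly one root, and this root is positive. In particular, a timelike homotopy class may contain no solution.
\end{example}

\section{The action on causal chains}\label{s:chains}

\subsection{A finite-dimensional reduction}

Fix a fine partition $0=t_0<\dots<t_N=1$, with $N\ge2$, and put $S_i=t^{-1}(t_i)$. A \emph{chain} is a point $z=(z_1,\dots,z_{N-1})$ of $S_1\times\dots\times S_{N-1}$. We set $z_0=x_0$ and $z_N=x_1$. Let
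\[
\ev(\gamma)=(\gamma(t_1),\dots,\gamma(t_{N-1})),\qquad D=\ev(\cN).
\]
Thus $D$ is the compact set of causal chains. Let $D^\circ\subset D$ be the set of chains with $z_{i-1}\ll z_i$ for all $i$.

For nearby points put $\Gamma(x,x')=g(\exp_x^{-1}x',\exp_x^{-1}x')$. For a chain $z$ near $D$, put $\Gamma_i=\Gamma(z_{i-1},z_i)$, and let $\gamma_z$ be the broken geodesic through $z$.

Replacing a growing initial piece of each arc $\gamma|_{[t_{i-1},t_i]}$ by a geodesic deforms $\gamma\in\cN$ into $\gamma_{\ev(\gamma)}$, continuously in $\gamma$ (cf.\ \cite{U}, \cite[Sect.~10.2]{BEE}). So $\ev:\cN\to D$ and $z\mapsto\gamma_z$ are homotopy inverses. They map $\cT$ into $D^\circ$ and $D^\circ$ into $\cT$, respectively.

\begin{lemma}\label{l:model}
If the partition is fine enough, there are smooth functions $\ell,h_1,\dots,h_N$ on an open neighborhood $X$ of $D$ with the following properties. Write
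\[
f=\ell+\sum_{i=1}^N\sqrt{h_i}\qquad\text{on }D .
\]
\begin{itemize}
\item[(1)] $h_i=c_i\Gamma_i$ with $c_i>0$ smooth, so that $D=\{h_i\ge0\ \forall i\}$ and $D^\circ=\{h_i>0\ \forall i\}$. The function $\ell-b\int_{\gamma_z}\omega$ is a combination of the $\Gamma_i$ with smooth coefficients.
\item[(2)] There is a continuous map $D\ni z\mapsto\sigma_z\in\cN$ with $\ev(\sigma_z)=z$ such that $I(\gamma)\le f(\ev\gamma)$ for all $\gamma\in\cN$. Equality holds if and only if $\gamma=\sigma_{\ev\gamma}$.
\item[(3)] This map is a bijection from the critical points of $f$ in $D^\circ$ to the solutions.
\end{itemize}
Only $\ell$ and $h_N$ depend on $x_1$, and they do so smoothly.
\end{lemma}

\begin{proof}
On $P=M\times\R$ take the Lorentzian metric $\tilde g=g-(\dd y-b\omega)^2$. Along a geodesic $(x(\lambda),y(\lambda))$ the quantity $s=y'-b\omega(x')$ is constant, and $D_\lambda x'=sb\hat F[x']$. Hence a future-directed lightlike geodesic of $P$ projects to a solution if $s>0$, and to a lightlike geodesic if $s=0$. Every causal curve $\gamma$ in $M$ has a lightlike lift with $y'=|\gamma'|+b\omega(\gamma')$, along which $y$ increases by $I(\gamma)$. If $\gamma$ is a solution, this lift is a pregeodesic.

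Let $x,x'$ be nearby points of a fixed compact set, and let $y$ be small. Let $G(x,x',y)$ be the analogue of $\Gamma$ for the points $(x,0)$ and $(x',y)$ of $P$. The Gauss lemma gives $\p_yG=-2s$, and $G(x,x,y)=-y^2$. So $G$ is strictly concave in $y$ and has a maximum at some $y_0(x,x')$. There $s=0$, so the geodesic of $P$ is the horizontal lift of the geodesic from $x$ to $x'$. Therefore $y_0=b\int\omega$ along that geodesic, and the maximum value is $\Gamma(x,x')$.

By Taylor's formula $G=\Gamma-\rho^2$, where $\rho(x,x',y)$ is smooth and $\p_y\rho>0$. Solve for $y$ as a function of $\rho$. By Whitney's theorem \cite{W}, a smooth function that is even in $\rho$ is a smooth function of $\rho^2$ and of the parameters. Hence
\[
y=A(x,x',\rho^2)+\rho B(x,x',\rho^2),\qquad A(x,x',0)=y_0,\quad B>0,
\]
with $A$ and $B$ smooth. When $\Gamma\ge0$, the largest $y$ with $G\ge0$ is
\[
A(x,x',\Gamma)+\sqrt{\Gamma B(x,x',\Gamma)^2}.
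\]
The corresponding geodesic of $P$ is lightlike and has $s\ge0$, with $s>0$ exactly when $\Gamma>0$.

Define $\ell=\sum_iA(z_{i-1},z_i,\Gamma_i)$ and $h_i=\Gamma_iB(z_{i-1},z_i,\Gamma_i)^2$. Let $\sigma_z$ be the concatenation of the projections of these lightlike geodesics. This gives (1).

For a fine partition, the lift of each arc of a curve in $\cN$ lies in a convex neighborhood in $P$. A causal curve in such a neighborhood has $G\ge0$ at its endpoints, and $G=0$ only if it is the lightlike geodesic \cite[Prop.~4.5.1]{HE}. This gives (2). It also shows that every solution has the form $\sigma_z$ with $z\in D^\circ$.

Finally, the first variation formula shows that $\dd f=0$ at $z\in D^\circ$ if and only if, at each $z_i$, the two unit tangents of $\sigma_z$ have the same component tangent to $S_i$. Both are future-directed, so this means that they coincide. This gives (3).
\end{proof}

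\subsection{Singular chains}

A point $z\in D$ is called \emph{stationary} for the system $(\ell,h_1,\dots,h_N)$ if there are numbers $a,\nu_1,\dots,\nu_N\ge0$, not all zero, with
\begin{equation}\label{stat}
a\,\dd\ell+\sum_i\nu_i\,\dd h_i=0,\qquad 2\nu_i\sqrt{h_i}=a\quad(1\le i\le N).
\end{equation}
For $a>0$ this says that $z$ is a critical point of $f$ in $D^\circ$. For $a=0$ we call $z$ \emph{singular}. Normalizing the multipliers shows that both notions pass to limits, even when the functions vary in the $C^1$ topology.

If $z\in D$ is not singular, then by Gordan's alternative there is a vector $V$ with $\dd h_i(V)>0$ for every $i$ such that $h_i(z)=0$. We call such a vector \emph{inward}.

\begin{lemma}\label{l:sing}
The singular chains are the chains $\zeta$ of the lightlike geodesics $\sigma\in\cN$. At such a chain the $\dd h_i$ satisfy exactly one linear relation $\sum\mu_i\dd h_i=0$ with $\mu_N=1$, and all $\mu_i>0$.

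Consequently there are coordinates $(\eta,\theta)$ centered at $\zeta$ with $\eta=(h_1,\dots,h_{N-1})$. The function $H(\theta)=h_N(0,\theta)$ has a critical point at $0$. Its Hessian there has $\ind\sigma$ positive eigenvalues and a kernel of dimension $\nul\sigma$. The kernel consists of the values at the nodes, modulo $\sigma'$, of the Jacobi fields that vanish at $x_0$ and $x_1$.
\end{lemma}

\begin{proof}
Let $W_i$ and $W_i'$ be the initial and final velocities of the geodesic from $z_{i-1}$ to $z_i$, parametrized on $[0,1]$. Then
\[
\dd\Gamma_i(V)=2g(W_i',V_i)-2g(W_i,V_{i-1}).
\]
Suppose that \eqref{stat} holds with $a=0$, and put $a_i=c_i\nu_i$. Then $a_iW_i'$ and $a_{i+1}W_{i+1}$ have the same component tangent to $S_i$. If $a_i>0$, then $W_i$ and $W_i'$ are lightlike, so their tangential components are non-zero. It follows that all $a_i$ are positive and all segments are lightlike. A future-directed lightlike vector is determined by its tangential component, so $\gamma_z$ is an unbroken geodesic.

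Conversely, along a lightlike geodesic the same equations hold if and only if $a_i$ is proportional to $1/\Delta\lambda_i$, where $\Delta\lambda_i$ is the affine length of the $i$-th segment. This proves the first two assertions.

The Hessian of $H$ is that of $\sum\mu_ih_i$, restricted to $\bigcap\ker\dd\Gamma_i$. Up to a positive factor, it is the restriction of the Hessian of $\sum\Gamma_i/\Delta\lambda_i$, which is the energy $\int g(\gamma_z',\gamma_z')\dd\lambda$. The conditions $\dd\Gamma_i(V)=0$ say that $g(V_i,\sigma')=0$ at every node, and $TS_i\cap\sigma'^\perp\cong\sigma'^\perp/\R\sigma'$. So we have obtained the index form of $\sigma$ on broken Jacobi fields in $\sigma'^\perp/\R\sigma'$. By the Morse index theorem for lightlike geodesics \cite[Sect.~10.3, Th.~10.77]{BEE}, its index is the number of interior conjugate points, and its kernel consists of the unbroken Jacobi fields.
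\end{proof}

Since $\p h_N/\p\eta_i=-\mu_i<0$ at $\zeta$, there is $c>0$ such that, near $\zeta$,
\begin{equation}\label{hN}
h_N(\eta,\theta)\le H(\theta)-c\sum_{i<N}\eta_i\qquad\text{whenever all }\eta_i\ge0 .
\end{equation}

\section{Maximization of $I$ over homotopy classes}\label{s:max}

\subsection{The maximization result}

\begin{lemma}\label{l:local}
Suppose that $z\in D$ is not the chain of a $0$-degenerate lightlike geodesic. Then the arc-component of $z$ is a neighborhood of $z$ in $D$. If moreover $z$ is a local maximum of $f$, then $z\in D^\circ$ or $z$ is isolated in $D$.
\end{lemma}

\begin{proof}
This is clear for $z\in D^\circ$.

Let $z\in D\setminus D^\circ$ be non-singular, and take an inward vector $V$, constant in a chart. For small $\tau>0$, translation by $\tau V$ moves a neighborhood of $z$ in $D$, within $D$, into a ball contained in $D^\circ$. Also $f(z+\tau V)-f(z)\ge c\sqrt\tau-C\tau>0$.

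If $z$ is singular and $\ind=\nul=0$, then $z$ is isolated by \eqref{hN}.

Let $z$ be singular with $\ind\ge1$. Choose the coordinates so that $\p^2H/\p(\theta^1)^2>0$ on a small box. Starting from a point of $D$ near $z$, first shrink $\eta$ to $0$, which does not decrease $h_N$. Then move $\theta^1$, in a direction in which $H$ does not decrease, until it reaches a fixed small value $\pm\epsilon$. We arrive in a ball about $\theta=\pm\epsilon e_1$ on which $H>0$, and the $\theta^1$-axis joins this ball to $z$ within $D$. On that axis $H\ge c\,(\theta^1)^2$, so
\[
f(0,\tau e_1)+f(0,-\tau e_1)-2f(z)\ge2\sqrt c\,\tau-C\tau^2>0
\]
for small $\tau>0$. Hence $z$ is not a local maximum.
\end{proof}

In particular, a causal homotopy class whose closure contains no $0$-degenerate lightlike geodesic is open and closed. Theorem \ref{t:morse} can then be applied to it.

\begin{proof}[Proof of Theorem \ref{t:max}(1)]
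The set $\ev(\cC)$ is an arc-component of $D$, and $\cC$ is its preimage. By Lemma \ref{l:model}(2), the maximizers of $I$ on $\overline\cC$ are the curves $\sigma_z$ with $z$ a maximizer of the continuous function $f$ on the compact set $\overline{\ev(\cC)}$. So maximizers exist.

Suppose that such a $z$ is not the chain of a $0$-degenerate lightlike geodesic. By Lemma \ref{l:local}, $z$ is an interior point of $\ev(\cC)$ in $D$, hence a local maximum of $f$. The set $\ev(\cC)$ meets $D^\circ$, so $z$ is not isolated. Therefore $z\in D^\circ$, and $\sigma_z$ is a solution in $\cC$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{t:max}(2)]
Choose coordinates $(t,\bx)$ near $\sigma$ in which $\sigma=\{\bx=0\}$. Apply Section \ref{s:chains} with $\omega=0$, so that $h_i=\Gamma_i$, and with the interior nodes moved to $t_i+\tau$ for small $|\tau|$. All the objects below depend smoothly on $\tau$, and the constants are uniform.

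Let $\gamma\in\cN$ be near $\sigma$. Denote its length by $L(\gamma)$, and its coordinates at the nodes by $\bx_i=\bx(\gamma(t_i+\tau))$. By Lemma \ref{l:model}(2) and \eqref{hN},
\[
H(\theta)\ge0,\qquad L(\gamma)\le\sum_i\sqrt{h_i}\le C\sqrt{H(\theta)} .
\]
The Hessian of $H$ is negative semidefinite, because $\ind\sigma=0$. So $H\le C|\theta|^3$, and
\begin{equation}\label{L1}
L(\gamma)\le C\sum_i|\bx_i|^{3/2}.
\end{equation}

If $\nul\sigma=1$, write $\theta=(\xi,\theta_-)$, with $\xi$ along the kernel of the Hessian. Taylor's formula gives
\[
H\le-c|\theta_-|^2+a\xi^3+C(\xi^2|\theta_-|+\xi^4)\le\xi^2(a\xi+C'\xi^2),
\]
for some $a=a(\tau)$. By the inequality of the means, $2\sqrt H\le a\xi+(C'+1)\xi^2$. Since $\xi$ is a smooth function of the $\bx_i$ that vanishes at $0$, we obtain
\begin{equation}\label{L2}
L(\gamma)\le\sum_i\big(\alpha_i^\tau(\bx_i)+C|\bx_i|^2\big),
\end{equation}
with linear forms $\alpha_i^\tau$ that depend smoothly on $\tau$.

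Integrate \eqref{L1} and \eqref{L2} against a smooth probability density in $\tau$ with small support. Let $\varrho\ge0$ be a smooth function on $M$ that equals $|\bx|^2$ near $\sigma$ and is positive elsewhere in $J^+(x_0)\cap J^-(x_1)$. For $\gamma$ near $\sigma$ we get
\[
L(\gamma)\le C\int_\gamma\varrho^{3/4}\,\dd t,\qquad\text{respectively}\qquad
L(\gamma)\le\int_\gamma(\alpha+C\varrho)\,\dd t,
\]
where $\alpha$ is a smooth function on $M$ that vanishes on $\sigma$. Put
\[
b\,\omega=-K\varrho^{3/4}\dd t,\qquad\text{respectively}\qquad b\,\omega=-(\alpha+K\varrho)\dd t .
\]
The first form is $C^1$ and the second is smooth. In both cases $I(\sigma)=0$, and $I(\gamma)<0$ for $\gamma\ne\sigma$ near $\sigma$ as soon as $K>C$. On the compact set of the remaining curves, $L$ and $\int\alpha\,\dd t$ are bounded, while $\int\varrho\,\dd t$ and $\int\varrho^{3/4}\dd t$ have positive lower bounds. So $I<0$ there too when $K$ is large.
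\end{proof}

\section{Existence and multiplicity of solutions}\label{s:morse}

This section proves Theorem \ref{t:morse}. The obstacle to applying Morse theory to $f$ is the set of singular chains. We remove some of them by moving the boundary of $D$, inwards at some chains and outwards at others. We trade the rest for critical points whose index is different from $j$.

\subsection{Preliminary reductions}

There are finitely many solutions in $\cU$. We may therefore take the partition so fine that the second variation of $I$ is negative definite, modulo tangent fields, on each of their segments. The usual orthogonal splitting into broken Jacobi fields and fields that vanish at the nodes (cf.\ \cite[\S\S15--16]{Mi}) then shows that the index and nullity of a solution are those of $\Hess f$. Throughout, the index of a critical point is the number of \emph{positive} eigenvalues.

Replace $D$ by its open and closed subset $\ev(\cU)$, and shrink $X$ accordingly. All sets defined below by inequalities are taken inside a fixed compact neighborhood of $D$ in $X$.

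The maps $\ev$ and $z\mapsto\gamma_z$ identify the restriction $\check H^*(\cU)\to\check H^*(\cU\cap\cT)$ with $\check H^*(D)\to H^*(D^\circ)$, followed by an injection. Fix a finite $r\le r_j(\cU)$, and choose $r$ classes in $\check H^j(D)$ that are independent on $D^\circ$. By the continuity of \v Cech cohomology they extend to an open set $W\supset D$. They are dual to $r$ cycles supported in a compact set $K\subset D^\circ$. Hence
\begin{equation}\label{sand}
\dim H_j(Y')\ge r\qquad\text{for every compact manifold $Y'$ with }K\subset Y'\subset W .
\end{equation}
In case (2) we choose $K$ and $W$ in the same way, so that every such $Y'$ carries a non-zero product of $k$ classes of positive degree.

Let $Z$ be the compact set of singular chains. In case (1), let $Z_0\subset Z$ consist of those with $\nul=0$ and $\ind=j$. By hypothesis,
\begin{equation}\label{window}
j\notin[\ind,\ \ind+\nul]\qquad\text{at every point of }Z\setminus Z_0 .
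\end{equation}
This condition is open, so $Z_0$ is closed. In case (2), let $Z_0=Z$. By Lemma \ref{l:sing} the points of $Z_0$ are isolated in $Z$, so $Z_0$ is finite.

\subsection{Removing the non-degenerate singular chains}

\begin{lemma}\label{l:remove}
There are arbitrarily $C^1$-small changes of $h_N$, supported near $Z_0$, after which the stationary points are exactly the original critical points of $f$ and the points of $Z\setminus Z_0$. The functions are unchanged near all these points.
\end{lemma}

\begin{proof}
Let $\zeta\in Z_0$, with multipliers $\mu_i$. Consider the following system in $(z,\nu_1,\dots,\nu_{N-1})$, with a real parameter $s$:
\begin{equation}\label{ift}
2s\,\dd\ell+\sum_{i<N}\nu_i\,\dd h_i+\dd h_N=0,\qquad h_i=\frac{s^2}{\nu_i^2}\quad(i<N).
\end{equation}
For $s=0$ it is solved by $(\zeta,\mu)$. The linearization there is invertible, because $\dd h_1,\dots,\dd h_{N-1}$ are independent and $\Hess H$ is non-degenerate. So for $|s|<s_1$ there is a unique solution $(z(s),\nu(s))$ near $(\zeta,\mu)$. Put
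\[
E(s)=h_N(z(s))-s^2,\qquad\text{so that }E(0)=0 .
\]
Each positive zero of $E$ gives a critical point of $f$ with $h_N=s^2$, and there are only finitely many critical points. After shrinking $s_1$, the function $E$ therefore has a constant sign $\epsilon_\zeta=\pm1$ on $(0,s_1)$.

Let $\chi$ be a smooth function that equals $\epsilon_\zeta$ near each $\zeta\in Z_0$ and vanishes near all other stationary points. Replace $h_N$ by $h_N+\delta\chi$, with $\delta>0$. As $\delta\to0$, the stationary points of the new system accumulate only at those of the old one. It is thus enough to exclude a sequence of them that converges to some $\zeta\in Z_0$.

Along such a sequence the multipliers $(a,\nu)$ converge, up to scale, to $(0,\mu)$. Normalize them by $\nu_N=1$, and put $a=2s$. Then \eqref{stat} consists of \eqref{ift}, with $0\le s<s_1$, together with $h_N+\delta\epsilon_\zeta=s^2$. Hence $E(s)+\delta\epsilon_\zeta=0$. This is impossible, since $\epsilon_\zeta E(s)\ge0$.
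\end{proof}

For a small enough change we still have $K\subset D^\circ$ and $D\subset W$. We keep the notation $h_N,D,f,Z$ for the new system. Now $Z$ is empty in case (2), and \eqref{window} holds on all of $Z$ in case (1).

\subsection{Truncating the last square root}

For small $\epsilon,s>0$ put $k_i=h_i$ for $i<N$, and $k_N=h_N+\epsilon$. Let
\[
Y=\{k_i\ge0\ \forall i\},\qquad Y^\circ=\{k_i>0\ \forall i\},\qquad
\varphi=\ell+\sum_{i<N}\sqrt{h_i}+\psi(h_N),
\]
where $\psi(x)=\sqrt x$ for $x\ge s^2$ and $\psi(x)=(x+s^2)/2s$ for $x\le s^2$. The function $\varphi$ is $C^1$ on $Y^\circ$, and smooth off $\{h_N=s^2\}$. We have $K\subset Y^\circ$, and $Y\subset W$ for small $\epsilon$.

Take $s$ so small that $h_N>s^2$ at every critical point of $f$. Then the critical points of $\varphi$ in $Y^\circ$ are those of $f$, together with some points where $h_N<s^2$. We call the latter \emph{spurious}.

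\begin{lemma}\label{l:spurious}
Let $\epsilon$ and $s$ be small enough. In case (2) there is no spurious critical point. In case (1) every spurious critical point satisfies $j\notin[\ind,\ind+\nul]$.
\end{lemma}

\begin{proof}
Consider a convergent sequence of spurious critical points with $\epsilon,s\to0$. Each satisfies \eqref{ift} with $\nu_i=s/\sqrt{h_i}$, and $-\epsilon<h_N<s^2$. Normalizing the multipliers shows that the limit is a point $\zeta\in Z$. This settles case (2). By Lemma \ref{l:sing}, $\nu_i\to\mu_i>0$, and so $h_i\to0$.

In the coordinates $(\eta,\theta)$ at $\zeta$,
\[
2s\Hess\varphi=2s\Hess\ell+\Hess h_N-\sum_{i<N}\frac{\nu_i}{2h_i}\,\dd\eta_i^2 .
\]
The $\eta\eta$ block tends to $-\infty$, the mixed block stays bounded, and the $\theta\theta$ block tends to $\Hess H(0)$. So the Schur complement of the first block also tends to $\Hess H(0)$. Far enough along the sequence, the interval $[\ind,\ind+\nul]$ of the spurious point is therefore contained in that of $\zeta$. Now use \eqref{window}.
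\end{proof}

\begin{lemma}\label{l:boundary}
There are arbitrarily small $\epsilon$ with the following property. For all small enough $s$, there is a compact manifold with boundary $Y'$, with $K\subset Y'\subset Y^\circ$, and a Riemannian metric for which $\nabla\varphi$ points strictly inwards along $\p Y'$.
\end{lemma}

\begin{proof}
For small $\epsilon$, a singular point of the system $(k_1,\dots,k_N)$ lies near $Z$ and has all its multipliers positive. It is then a critical point, with value $-\epsilon$, of $h_N$ restricted to $\{h_1=\dots=h_{N-1}=0\}$. This set is a manifold near $Z$. By Sard's theorem we can fix $\epsilon$ so that $Y$ has no singular point.

We claim that for small $s$ each $z\in Y\setminus Y^\circ$ has an inward vector $V$, extended to a local vector field, such that $\dd\varphi(V)>0$ on $Y^\circ$ near $z$. If $h_i(z)=0$ for some $i<N$, any inward vector will do. Indeed, $\dd h_i(V)/2\sqrt{h_i}\to+\infty$ as we approach $z$, and the other terms of $\dd\varphi(V)$ are bounded below.

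If only $k_N$ vanishes at $z$, the claim can fail only if $\dd\varphi+\lambda\,\dd h_N=0$ at $z$ for some $\lambda\ge0$. This reads
\[
\dd\ell+\sum_{i<N}\frac{\dd h_i}{2\sqrt{h_i}}+\Big(\frac1{2s}+\lambda\Big)\dd h_N=0 .
\]
If this happened for a sequence $s\to0$, normalizing the coefficients and passing to the limit would give a singular point of $Y$. The claim follows.

A partition of unity now gives a vector field $V$ near $Y\setminus Y^\circ$ such that $\dd k_i(V)>0$ on $Y\cap\{k_i=0\}$ for each $i$, and $\dd\varphi(V)>0$ at the points of $Y^\circ$ where it is defined. Let $\Pi=k_1\cdots k_N$. Then
\[
\dd(\log\Pi)(V)=\sum_i\frac{\dd k_i(V)}{k_i}\longrightarrow+\infty\qquad\text{as }\Pi\to0\text{ in }Y^\circ .
\]
So, for small $\delta>0$, the set $Y'=Y\cap\{\Pi\ge\delta\}$ is a compact manifold with boundary that contains $K$. Along its boundary both $\dd\Pi(V)$ and $\dd\varphi(V)$ are positive. Hence there is a metric with $\langle\dd\Pi,\dd\varphi\rangle>0$ on $\p Y'$.
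\end{proof}

\begin{proof}[Proof of Theorem \ref{t:morse}]
Choose $\epsilon$, $s$ and $Y'$ as in Lemmas \ref{l:spurious} and \ref{l:boundary}. The function $\varphi$ has no critical point on $\{h_N=s^2\}$. A $C^1$-small change near this set therefore makes it smooth on $Y'$ without changing its critical points. The gradient flow of $\varphi$ preserves $Y'$, so the classical Morse and Lusternik--Schnirelmann inequalities hold for $-\varphi$ on $Y'$.

In case (2), $\varphi$ has at least $k+1$ critical points, and none is spurious.

In case (1), every spurious or degenerate critical point has $j\notin[\ind,\ind+\nul]$. These points form a compact set. A $C^2$-small perturbation near it makes $\varphi$ a Morse function. The index of each new critical point lies in the interval of a nearby old one, so it is not $j$. Thus all critical points of index $j$ are solutions. By \eqref{sand} there are at least $r$ of them.

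The last assertion of the theorem follows by applying (1) to a set $\cU$ supposed to contain no solution.
\end{proof}

\section{Non-existence near a cusp of the light cone}\label{s:cusp}

\subsection{Cuspidal cut points}

\begin{definition}\label{d:cusp}
Let $\sigma(\lambda)=\exp_{x_0}(\lambda w_0)$, $\lambda\in[0,1]$, be a future-directed lightlike geodesic. The point $p=\sigma(1)$ is a \emph{cuspidal cut point} of $x_0$ if:
\begin{itemize}
\item[(i)] $\sigma$ is the only causal curve from $x_0$ to $p$, up to reparametrization;
\item[(ii)] $p$ is conjugate to $x_0$ along $\sigma$, with multiplicity one;
\item[(iii)] for some $c>0$, ${\rm dist}(\exp_{x_0}w,p)\ge c|w-w_0|^3$ for all lightlike $w$ near $w_0$.
\end{itemize}
The distance and the norm are those of an auxiliary Riemannian metric.
\end{definition}

Condition (iii) says that the focusing at $p$ is of the lowest order compatible with (i) and (ii). This is the ordinary cusp caustic of gravitational lensing.

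\begin{example}\label{e:cusp}
On $\R^n$, $n\ge3$, take
\[
g=2\,\dd u\,\dd v+\big((x^1)^2-(x^1)^4\big)\dd u^2-|\dd\bx|^2,\qquad\omega=x^1\dd u,
\]
with $x_0=(0,0,0)$ and $p=(\pi,0,0)$. As in Section \ref{s:counter}, $g$ is globally hyperbolic, and a causal curve from $x_0$ to $p$ satisfies
\[
\int_0^\pi\big(|\bx'|^2-(x^1)^2+(x^1)^4\big)\dd u\le0 .
\]
By Wirtinger's inequality the curve is the $u$-axis, which gives (i).

Along a geodesic, $(x^1)''=-x^1+2(x^1)^3$, and the other components of $\bx$ are linear in $u$. So (ii) holds, with $J=\sin u\,\p_{x^1}$. The solution with $x^1(0)=0$ and $(x^1)'(0)=a$ has $x^1(\pi)=\frac{3\pi}4a^3+O(a^5)$, which gives (iii). Finally, $\int_0^\pi F(J,\p_u)\,\dd u=2$. Thus Theorem \ref{t:cusp} applies.
\end{example}

\subsection{The non-existence result}

\begin{proof}[Proof of Theorem \ref{t:cusp}]
Apply Section \ref{s:chains} with a final event $x$ that varies near $p$. By (i) and compactness, all causal chains from $x_0$ to $x$ tend to the chain $\zeta$ of $\sigma$ as $x\to p$. The coordinates $(\eta,\theta)$ do not depend on $x$.

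For $x=p$ we have $H\le0$, by (i). By (ii) we can write $\theta=(\xi,\theta_-)$, where $\p_\xi$ spans the kernel of $\Hess H(0)$ and this Hessian is negative definite in $\theta_-$. Put
\[
R(\xi,x)=\max_{\theta_-}h_N(0,\xi,\theta_-;x).
\]
This function is smooth near $(0,p)$, and so is the chain $z(\xi,x)$ at which the maximum is attained. Since $R(\cdot,p)\le0$ and $R=R_\xi=R_{\xi\xi}=0$ at $(0,p)$, we also have $R_{\xi\xi\xi}(0,p)=0$ and $R_{\xi\xi\xi\xi}(0,p)\le0$.

The vector $\p_\xi z(0,p)$ represents a non-zero multiple of $J$. Short segments have no conjugate points, so its components at the first and last interior nodes are non-zero. By Lemma \ref{l:model}(1) and the first variation of $\int\omega$, the number $\beta=\p_\xi\ell(\zeta;p)$ is a non-zero multiple of $b\int F(J,\sigma')\,\dd\lambda$. Orient $\xi$ so that $\beta<0$.

\smallskip
\emph{Step 1: $R_{\xi\xi\xi\xi}(0,p)<0$.}
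Otherwise $R(\xi,p)=O(\xi^5)$ and $R_\xi(\xi,p)=O(\xi^4)$. Put $\nu_i=-\p h_N/\p\eta_i>0$. At $z(\xi,p)$ we have
\[
\sum_{i<N}\nu_i\,\dd h_i+\dd h_N=R_\xi\,\dd\xi=O(\xi^4).
\]
The first $N-1$ segments of this chain are lightlike, and $\Gamma_N=O(\xi^5)$. As in the proof of Lemma \ref{l:sing}, the broken geodesic can then be parametrized on $[0,1]$ so that its velocity jumps by $O(\xi^4)$ at each node. Its initial velocity $w(\xi)$ is lightlike, and ${\rm dist}(\exp_{x_0}w(\xi),p)=O(\xi^4)$. On the other hand $w(0)=w_0$ and $|w(\xi)-w_0|\ge c|\xi|$, because the first node moves with non-zero velocity. This contradicts (iii).

\smallskip
\emph{Step 2: a submanifold of triple roots.}
The covector $\varpi(\xi)=\dd_xR(\xi,p)$ equals $\dd_xh_N$ at $z(\xi,p)$. So
\[
\varpi(\xi)=2c_N\,g(W_N',\cdot)+O(\xi^4),\qquad g^{-1}(\varpi,\varpi)=O(\xi^4).
\]
Let dots denote $\xi$-derivatives at $0$. The last interior node moves transversally to $\sigma$, so $\varpi(0)$ and $\dot\varpi$ are independent. Differentiating the second relation, we find that $\dot\varpi$ is orthogonal to the lightlike covector $\varpi(0)$, hence spacelike, and that
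\[
g^{-1}(\varpi(0),\ddot\varpi)=-g^{-1}(\dot\varpi,\dot\varpi)\ne0 .
\]
Therefore $\varpi(0)$, $\dot\varpi$ and $\ddot\varpi$ are independent. It follows that
\[
\Sigma=\{(\xi,x):R=R_\xi=R_{\xi\xi}=0\}
\]
is a submanifold of dimension $n-2$ near $(0,p)$.

The vector $\p_\xi$ is tangent to $\Sigma$ at $(0,p)$. By Step 1, the open subset $\Sigma_+=\Sigma\cap\{R_{\xi\xi\xi}>0\}$ therefore accumulates at $(0,p)$. The vector $\p_\xi$ is nowhere tangent to $\Sigma_+$, so the projection $\Sigma_+\to M$ is an immersion.

Let $(\xi_0,x)\in\Sigma_+$. Then $R(\xi,x)>0$ for $\xi$ slightly larger than $\xi_0$. So some causal chain ending at $x$ has a timelike segment, and $x\in I^+(x_0)$. It remains to show that no solution reaches $x$ when $(\xi_0,x)$ is near $(0,p)$.

\smallskip
\emph{Step 3: no solution.}
Below, $o(1)$ denotes a quantity that tends to $0$ as $(\xi_0,x)\to(0,p)$. Suppose that $(\eta,\xi,\theta_-)$ is a critical point of $f$ for the final event $x$, and put $s=\sqrt{h_N}>0$. This point is near $\zeta$, so $\xi$ and $s$ are $o(1)$.

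The equations $\p f/\p\eta_i=0$ give $\eta=O(s^2)$. The equations $\p f/\p\theta=0$ read $\p_\theta h_N=-2s\,\p_\theta\ell$. Their $\theta_-$ components show that $\theta_-$ is within $O(s)$ of its value at $z(\xi,x)$. Since $\p_\xi\p_{\theta_-}h_N=0$ at $(\zeta;p)$, it follows that
\[
h_N=R(\xi,x)+O(s^2),\qquad \p_\xi h_N=R_\xi(\xi,x)+o(s).
\]
Also $s^2=h_N\le R(\xi,x)$, because $h_N$ decreases in each $\eta_i$. The $\xi$ component of the equations gives $R_\xi=2s(|\beta|+o(1))$. Altogether, at $(\xi,x)$,
\begin{equation}\label{cuspineq}
R_\xi>0,\qquad 0<R\le C\,R_\xi^2,
\end{equation}
with $C$ independent of $x$.

Now write $R(\xi,x)=(\xi-\xi_0)^3T(\xi)$, where
\[
T(\xi)=\tfrac12\int_0^1(1-\lambda)^2R_{\xi\xi\xi}\big(\xi_0+\lambda(\xi-\xi_0),x\big)\,\dd\lambda .
\]
Then $T(\xi_0)>0$, and $T'<0$ by Step 1. So $R>0$ forces $\xi>\xi_0$ and $T(\xi)>0$. Hence $0<R_\xi\le3(\xi-\xi_0)^2T$, and
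\[
R_\xi^2\le9(\xi-\xi_0)\,T\,R=o(1)\,R .
\]
This contradicts \eqref{cuspineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dim}]
By Theorem \ref{t:max}(1), a solution reaches $x_1\in I^+(x_0)$ unless $x_1$ is conjugate to $x_0$ along a lightlike geodesic. The restriction of $\exp_{x_0}$ to the future lightlike cone is a smooth map on an $(n-1)$-manifold, and such conjugate points are images of points where its rank is at most $n-2$. For a $C^\infty$ map, the image of the set where the rank is at most $\nu$ has Hausdorff dimension at most $\nu$ \cite[3.4.3]{Fe}. This gives the bound. Its optimality follows from Theorem \ref{t:cusp} and Example \ref{e:cusp}.
\end{proof}

\section{Conclusions}\label{s:concl}

The Avez--Seifert theorem extends to charged particles in an exact field, but only off the first conjugate locus of the light cone. The exception is real. It occurs for analytic data on $\R^n$, and near a cuspidal cut point it occurs in codimension two for every non-zero charge-to-mass ratio. Under the non-degeneracy hypotheses of Theorem \ref{t:morse}, the number of solutions is bounded below by the cohomology that survives from the causal to the timelike path space. Examples \ref{e:shell} and \ref{e:eight} show the limits of such a bound.

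Two matters are not settled here. First, our positive results are proved for smooth data, whereas \cite{MS} works with $C^2$ data. Second, Theorem \ref{t:max} identifies the lightlike geodesics that can be maximizers in a class with timelike curves, but we do not characterize the individual pairs for which some exact field admits no solution at all. Theorem \ref{t:morse} gives a necessary condition for this, and Theorem \ref{t:cusp} gives a family of such pairs.

\end{document}
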